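\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{main:out}{Theorem~\ref{thrm:out}}
\newtheorem*{main:pure}{Corollary~\ref{cor:pure}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSA}{\operatorname{PSA}}
\newcommand{\PSO}{\operatorname{PSO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ini}{\operatorname{in}}

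\begin{document}

\title[When $\Out(A_\Gamma)$ is virtually a RAAG]{Outer automorphism groups of right-angled Artin groups that are virtually right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F65; Secondary 20F28, 20F36}
\keywords{Right-angled Artin group, outer automorphism group, living subgraph, abstract commensurability}

\begin{abstract}
 We determine the finite graphs $\Gamma$ for which $\Out(A_\Gamma)$ has a finite index subgroup that is itself a right-angled Artin group, answering a question of Day and Wade. The answer consists of four conditions that can be read off from $\Gamma$. One of them describes an exceptional family in which such subgroups exist, but never inside the group generated by transvections and partial conjugations. We also prove that the pure symmetric automorphism and outer automorphism groups of $A_\Gamma$ are commensurable to right-angled Artin groups only when they are isomorphic to such groups. One step adapts Zaremsky's method of testing splittings against characters that kill prescribed subgroups.
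\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

A finite simplicial graph $\Gamma$ with vertex set $V$ defines a \emph{right-angled Artin group}, or \emph{RAAG}, $A_\Gamma$, which is generated by $V$ subject to adjacent vertices commuting. We count the trivial group as a RAAG. Sometimes $\Out(A_\Gamma)$ is \emph{virtually a RAAG}, meaning that it has a finite index subgroup isomorphic to one. This happens for $\Z^2$, $F_2$ and $F_2\times F_2$, and it fails for $\Z^3$. Day and Wade asked for which $\Gamma$ it happens \cite[Question~1.1]{DW}. In this paper we give a complete answer.

The closest earlier work concerns the groups $\PSA(A_\Gamma)\le\Aut(A_\Gamma)$ and $\PSO(A_\Gamma)\le\Out(A_\Gamma)$ generated by partial conjugations. Charney, Ruane, Stambaugh and Vijayan \cite{CRSV} gave a condition under which $\PSA(A_\Gamma)$ is a RAAG, and Koban and Piggott \cite{KP} used the Bieri--Neumann--Strebel (BNS) invariant to show that it is necessary. Day and Wade \cite{DW} then decided when $\PSO(A_\Gamma)$ is a RAAG, and Wiedmer \cite{Wie} used their theorem to realize every RAAG with finite index in some $\Out(A_\Gamma)$. In the other direction, the nilpotent subgroups found by Day \cite{Day} rule out many graphs. The negative results of \cite{KP,DW} are about isomorphism and say nothing about finite index subgroups. To our knowledge the question was therefore open even for graphs that admit no transvections.

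We need some terminology to state the answer. For distinct vertices write $v\le w$, and say $w$ \emph{dominates} $v$, if $\lk v\subseteq\st w$. A component of $\Gamma\setminus\st a$ is \emph{shared} with a vertex $b\notin\st a$ if it is also a component of $\Gamma\setminus\st b$. The \emph{support graph} $\Delta_a$ of \cite{DW} is the simplicial graph whose vertices are the components of $\Gamma\setminus\st a$, in which, for each $b\notin\st a$, the component containing $b$ is joined to every component shared with $b$. We call $(v,w)$ an \emph{unstable pair} if $v\le w$, the two vertices are not adjacent, and $\Gamma\setminus\st v$ is disconnected.

A \emph{letter} is an element of $V\cup V^{-1}$, and a \emph{signed symmetry} is an automorphism of $A_\Gamma$ that permutes the letters. A component $K$ of $\Gamma\setminus\st a$ with at least two vertices gives one \emph{piece} of $a$, namely $K\cup K^{-1}$. A one-vertex component $\{u\}$ gives two pieces, $\{u\}$ and $\{u^{-1}\}$. A \emph{mirror} for an unstable pair $(v,w)$ is a signed symmetry $\sigma$ that inverts $v$ and $w$ and satisfies the following.
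\begin{itemize}
 \item If $u\le b$ are adjacent, then $\sigma$ fixes both or inverts both.
 \item If $b\ne v,w$ has at least two pieces, then either $\sigma$ fixes $b$ and preserves each of its pieces, or $\sigma$ inverts $b$, there are exactly two pieces, and $\sigma$ swaps them.
\end{itemize}

\begin{main:out}
 The group $\Out(A_\Gamma)$ is virtually a RAAG if and only if all of the following hold.
 \begin{enumerate}
  \item There are no three distinct vertices with $u\le v\le w$.
  \item If $v\le w$ are adjacent, then at most one component of $\Gamma\setminus\st v$ is not contained in $\lk w$.
  \item If $(v,w)$ is an unstable pair, then $w\not\le v$, no other vertex outside $\st v$ dominates $v$, and $\Gamma\setminus\st w$ has exactly two components. Moreover the unstable pairs admit mirrors that commute with each other.
  \item Every support graph $\Delta_a$ is a forest, in which each one-vertex component of $\Gamma\setminus\st a$ has degree at most one.
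 \end{enumerate}
\end{main:out}

In particular the question is decidable, in contrast with Bridson's result that RAAGs cannot be recognized among groups presented by commutators \cite{Bri}. Unstable pairs satisfying (3) do occur, and when they do, every finite index RAAG has to involve inversions. We do not classify the graphs for which $\Out(A_\Gamma)$ is merely commensurable to a RAAG, and we show by example that they form a strictly larger class. For the pure symmetric groups there is no such distinction.

\begin{main:pure}
 If $\PSO(A_\Gamma)$ or $\PSA(A_\Gamma)$ is commensurable to a RAAG, then it is a RAAG. For $\PSO(A_\Gamma)$ this happens if and only if every support graph is a forest, and for $\PSA(A_\Gamma)$ if and only if no support graph has an edge.
\end{main:pure}

One step, Proposition~\ref{prop:living}, draws on Zaremsky's proof that abelian splittings of RAAGs are commensurability invariants \cite{Zar}. He restricts characters of a known group to an unknown finite index subgroup, and contradicts a splitting by finding a character that kills the edge group while its living subgraph stays connected and dominating. We exchange the roles. The unknown subgroup is a RAAG and supplies the splittings, one for each of its generators, and $\Out(A_\Gamma)$ supplies a homomorphism that kills prescribed centralizers. Because of the inversions this homomorphism takes values in the isometry group of $\R$, so we argue on trees and do not use the BNS-invariant itself. The connected and dominating condition of Meier and VanWyk \cite{MV} reappears in Proposition~\ref{prop:living}. As in \cite{Zar}, we also use projections to $F_2$ to control characters on abelian subgroups.

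\medskip

Section~\ref{sec:chars} contains two results about homomorphisms out of RAAGs, and Section~\ref{sec:auts} collects what we need about automorphisms. We prove Corollary~\ref{cor:pure} in Section~\ref{sec:pure}. In Section~\ref{sec:dom} we show that conditions (1)--(3) are necessary, and in Section~\ref{sec:main} we finish the proof of Theorem~\ref{thrm:out} and give examples.

\section{Homomorphisms out of RAAGs}\label{sec:chars}

\subsection{Centralizers and splittings}

Throughout this section $H=A_\Lambda$ is a RAAG. A \emph{parabolic} subgroup is a conjugate of a subgroup generated by vertices. We use the following form of the Centralizer Theorem.

\begin{cit}\cite{Ser}\label{cit:pure}
 Every $g\in H$ is a product of non-zero powers of pairwise commuting elements, called its \emph{pure factors}, which are unique up to inversion. Non-zero powers of $g$ have the same pure factors as $g$, and $C_H(g)$ is the intersection of the centralizers of the pure factors. For each pure factor $p$ there is a character $c_p\colon C_H(p)\to\Z$ such that $c_p(g')\ne0$ if and only if $p$ is a pure factor of $g'$.
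\end{cit}

\begin{cit}\label{cit:raag}
 Two elements of $H$ commute or generate a free group of rank two \cite{Bau}. The centralizer of any subset of $H$ is a RAAG \cite{DKR}. Any intersection of parabolic subgroups is parabolic, and a parabolic subgroup is a direct factor of its normalizer \cite{DKR,AM}.
\end{cit}

Each vertex $y$ of $\Lambda$ exhibits $H$ as an HNN-extension of $A_{\Lambda\setminus y}$ over $A_{\lk y}$. Let $T_y$ be the Bass--Serre tree. Every edge stabilizer is centralized by a conjugate of $y$, and an element is hyperbolic on $T_y$ exactly when $y$ occurs in its cyclically reduced form.

\subsection{Kernels of homomorphisms}

A subgraph is \emph{dominating} if every vertex outside it has a neighbor in it. Any induced subgraph containing a connected dominating subgraph is again connected and dominating.

\begin{proposition}[Living subgraphs]\label{prop:living}
 Let $\Theta$ be a graph and $\Theta_0$ a finite set of its vertices. Let $(t_i)$ be elements of $H$ indexed by the vertices of $\Theta$, such that elements with adjacent indices commute, and let $h\in H$ permute the set of $t_i$ by conjugation. For $g\in H$ let $\Theta^*_g$ be the subgraph induced on the $i$ with $[g,t_i]\ne1$. Let $\chi$ be a homomorphism from $H$ to any group, and suppose that for every $g\notin\ker\chi$ the graph $\Theta_g^*$ is connected, dominating, and meets $\Theta_0$. Then $\chi(h)=1$.
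\end{proposition}

\begin{proof}
 We induct on the number of vertices of $\Lambda$. Suppose $\chi(h)\ne1$. Then the cyclically reduced form of $h$ involves a vertex $y$ with $\chi(y)\ne1$, and $h$ is hyperbolic on $T_y$. For an edge $e$ of $T_y$ let $\Theta_e$ be the subgraph induced on the $i$ with $t_ie\ne e$. It contains $\Theta_g^*$ for some conjugate $g$ of $y$, so it is connected, dominating, and meets $\Theta_0$.

 First suppose every $t_i$ is elliptic. For $i\in\Theta_e$ the fixed tree of $t_i$ lies on one side of $e$. Commuting elliptic elements have a common fixed point and $\Theta_e$ is connected, so the side is the same for all $i\in\Theta_e$. Hence no edge separates two of the fixed trees, and they intersect pairwise. By the Helly property, the $t_i$ with $i\in\Theta_0$ have a common fixed vertex. It is unique, since they fix no common edge. By the Helly property again, it is fixed by every $t_i$. It is therefore fixed by $h$, a contradiction.

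 So some $t_i$ is hyperbolic, say with axis $\ell$. Choose $e$ in $\ell$. An element commuting with a hyperbolic element acts on its axis by a possibly trivial translation. Since $\Theta_e$ is connected, every $t_j$ with $j\in\Theta_e$ is hyperbolic with axis $\ell$, and since it is dominating, all the $t_j$ preserve $\ell$. The element $ht_ih^{-1}$ is a hyperbolic $t_j$, so $h$ preserves $\ell$ too.

 By Citation~\ref{cit:raag} the pointwise stabilizer $P$ of $\ell$ is a proper parabolic subgroup, and the stabilizer of $\ell$ has the form $P\times C$. The group $C$ is torsion-free and acts faithfully on $\ell$, so it is cyclic. Thus $C$ commutes with every $t_j$, and the hypothesis gives $\chi(C)=1$. Now project $h$ and the $t_j$ to $P$. This preserves all the hypotheses and does not change $\chi(h)$, so we are done by induction.
\end{proof}

The second result only needs commensurability. It is in the spirit of the cubical flat torus theorem of Wise and Woodhouse \cite{WW}.

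\begin{proposition}[Independent characters]\label{prop:indep}
 Let $G$ be a group commensurable to a RAAG, let $B\le G$ be abelian, and let $\lambda_1,\dots,\lambda_k\colon B\to\Z$ be non-zero and pairwise non-proportional. Suppose that for each $i$ there are an element $g_i\in G$ centralizing $\ker\lambda_i$ and a homomorphism $f_i\colon G\to F_2=\langle\alpha,\beta\rangle$, with $f_i(g_i)=\beta$ and $f_i(x)=\alpha^{\lambda_i(x)}$ for $x\in B$. Let $\chi_i\colon G\to\Z$ be the exponent sum of $\alpha$ in $f_i$. Then $\chi_1,\dots,\chi_k$ are linearly independent.
\end{proposition}

\begin{proof}
 Let $G_0$ have finite index in both $G$ and a RAAG $H$, and choose $N\geq1$ so that $G_0$ contains all $N$th powers from both groups. Set $B_0=B\cap G_0$. Fix $j$ and pick $x\in B_0$ with $\lambda_j(x)\ne0$. Some pure factor $p$ of $x$ has $\chi_j(p^N)\ne0$. The group $B_0$ centralizes $p$, and $c_p$ is non-zero on it.

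 Suppose $c_p|_{B_0}$ is not proportional to $\lambda_i$. Then $p$ is a pure factor of an element of $B_0\cap\ker\lambda_i$, so it commutes with $g_i^N$. Hence $f_i(p^N)$ commutes with non-trivial powers of both $\alpha$ and $\beta$, and is trivial. It follows that $c_p|_{B_0}$ is proportional to $\lambda_j$, and that $\chi_i(p^N)=0$ for all $i\ne j$.
\end{proof}

\section{Automorphisms of RAAGs}\label{sec:auts}

From now on write $A=A_\Gamma$ and $G=\Out(A)$. Automorphisms are composed as functions, and fix every vertex that is not mentioned. Recall that $u\le v\le w$ implies $u\le w$ or $u=w$.

\subsection{Generators}

Let $x$ be an integer valued function on the pieces of a vertex $a$. We view it as a function on letters, equal to zero on the letters of $\st a$. Then
$$\ell\mapsto a^{x(\ell)}\,\ell\,a^{-x(\ell^{-1})}$$
defines an automorphism. Let $W_a\le G$ be the abelian group of all these, and let $C_a\le W_a$ be the subgroup where $x(\ell)=x(\ell^{-1})$ for all $\ell$. The group $C_a$ is generated by the partial conjugations by $a$. The group $W_a$ is generated by these and the transvections $u\mapsto ua$ with $u\le a$ not adjacent to $a$.

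The automorphism $x$ is inner exactly when $x$ is constant on the set of pieces. Indeed, if it is inner then $x(u)=x(u^{-1})$ by abelianizing, and $x(u)=x(u')$ for $u,u'$ in different components by retracting to the free group $\langle a,u,u'\rangle$. So $W_a$ is the group of functions on pieces modulo constants.

A \emph{twist} is a transvection $u\mapsto uw$ with $u\le w$ adjacent. Let $O\le G$ be generated by the twists and all the $W_a$, and let $S\le G$ be the finite group of signed symmetries.

\begin{cit}\cite{Ser,Lau}
 The subgroup $O$ is normal in $G$, and $G=OS$.
\end{cit}

If $\sigma\in S$ and $\sigma(b)=b^\epsilon$, then $\sigma$ acts on $W_b$ by $x\mapsto\epsilon\,x\circ\sigma^{-1}$. So the two conditions defining a mirror for $(v,w)$ say that $\sigma$ commutes with every twist, and that for each $b\ne v,w$ with $W_b\ne1$ it fixes $b$ up to sign and centralizes $W_b$.

For non-adjacent $a,b$ and a piece $P$ of both, put $\lambda_{a,b,P}(x)=x(P)-x(b)$ for $x\in W_a$. For partial conjugations the next lemma is well known \cite{GPR,DW}.

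\begin{lemma}\label{lem:commute}
 Let $a\ne b$, $x\in W_a$ and $y\in W_b$. If $a$ and $b$ are adjacent then $x$ and $y$ commute. Suppose they are not adjacent, and that $x(b)=x(b^{-1})$ and $y(a)=y(a^{-1})$. If $\lambda_{a,b,P}(x)\lambda_{b,a,P}(y)=0$ for every common piece $P$, then $x$ and $y$ commute. For $x\in C_a$ and $y\in C_b$ the converse also holds.
\end{lemma}

\begin{proof}
 In the adjacent case both automorphisms fix the commuting elements $a$ and $b$, and the claim is clear. Otherwise normalize so that $x(b)=y(a)=0$. Again both fix $a$ and $b$. A component of $\Gamma\setminus\st a$ not containing $b$ misses $\st b$. It is either shared with $b$, or has a neighbor in $\lk a\setminus\st b$ and so lies in the component of $\Gamma\setminus\st b$ containing $a$. The hypothesis therefore says that no letter has both $x(\ell)\ne0$ and $y(\ell)\ne0$, and the automorphisms commute. For the converse, retract to the free group $\langle a,b,u\rangle$ with $u\in P$. There the commutator fixes $a$ and $b$ but not $u$.
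\end{proof}

\subsection{A linear representation}

Let $\mathfrak l$ be the rational Lie algebra generated by $V$, subject to adjacent vertices commuting and all brackets of length five vanishing. This is the Malcev Lie algebra of $A/\gamma_5A$, via $u\mapsto\exp u$. We get a homomorphism $\rho$ from $G$ to the linear algebraic group $\Out(\mathfrak l)$. The Lie algebra $\mathfrak d$ of this group consists of derivations modulo inner derivations. Both $\mathfrak l$ and $\mathfrak d$ are graded by $\Z^V$, and we call the multidegrees \emph{weights}.

If $g\in G$ acts unipotently on $H_1(A)$ then $\rho(g)$ is unipotent, and we write $\log g\in\mathfrak d$ for its logarithm. Anything that commutes with a non-zero power of $\rho(g)$ then commutes with $\rho(g)$. We record two cases.
\begin{itemize}
 \item For $y\in C_a$, $\log y$ is the derivation $D_y\colon u\mapsto y(u)[a,u]$. It has weight $a$, and is zero in $\mathfrak d$ only if $y$ is trivial in $C_a$.
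 \item For a transvection $u\mapsto ub$ or $u\mapsto bu$, the logarithm is the derivation $\partial_{u,b}\colon u\mapsto b$, of weight $b-u$, plus terms of weights $b+ju$ with $j\ge0$.
\end{itemize}
The second follows by differentiating $u\mapsto\log(e^ue^{sb})$ or $u\mapsto\log(e^{sb}e^u)$ at $s=0$. Signed symmetries act on $\mathfrak l$ by the corresponding signed permutations of $V$.

\section{Commensurability results for pure symmetric automorphisms}\label{sec:pure}

We only need the general shape of the known presentation.

\begin{cit}\cite{Toi}, \cite[Theorem~3.3]{KP}\label{cit:pres}
 The group $\PSA(A_\Gamma)$ has a presentation whose generators are the partial conjugations, and whose relators are commutators $[x,y]$, where each of $x$ and $y$ is a product of generators with a single multiplier.
\end{cit}

For $U\subseteq V$ let $\PSO_U(\Gamma)$ be the group generated by the $C_a$ with $a\in U$. For $a\in U$ define $\Delta_a^U$ like $\Delta_a$, but using only vertices $b\in U$. When $U=V$, part (b) below is due to Day and Wade \cite{DW}, and our proof is their change of basis.

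\begin{proposition}\label{prop:pso}
 \begin{enumerate}
  \item[(a)] The group $\PSO_U(\Gamma)$ is the quotient of the free product of the $C_a$, $a\in U$, by the commutation relations of Lemma~\ref{lem:commute}.
  \item[(b)] If every $\Delta_a^U$ is a forest then $\PSO_U(\Gamma)$ is a RAAG.
  \item[(c)] Otherwise no direct product $\PSO_U(\Gamma)\times Q$ is commensurable to a RAAG.
 \end{enumerate}
\end{proposition}

\begin{proof}
 By Citation~\ref{cit:pres}, $\PSO(A)$ is the free product of all the $C_a$ modulo certain commutators $[x,y]$ with $x\in C_a$ and $y\in C_b$. The converse in Lemma~\ref{lem:commute} gives (a) for $U=V$. Killing the $C_a$ with $a\notin U$ respects the relations and retracts onto $\PSO_U(\Gamma)$, which gives (a) in general.

 Up to sign, the characters $\lambda_{a,b,P}$ of $C_a$ with $b\in U$ correspond to the edges of $\Delta_a^U$. Each is the difference of the values at the two ends of the edge. If $\Delta_a^U$ is a forest, extend it to a tree on the same vertices. The edges of this tree give a basis of $\Hom(C_a,\Z)$, and we take the dual basis of $C_a$. Every $\lambda_{a,b,P}$ is now a coordinate, up to sign. So if $x$ and $y$ satisfy the condition of Lemma~\ref{lem:commute}, then so does each basis element occurring in $x$ with each basis element occurring in $y$. Hence all relations follow from commutators of basis elements, proving (b).

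 Suppose $\Delta_a^U$ has a cycle, whose edges give characters $\lambda_i=\lambda_{a,b_i,P_i}$ for $1\le i\le k$. These are pairwise non-proportional and linearly dependent. Let $g_i\in C_{b_i}$ be the partial conjugation of the component containing $P_i$. It centralizes $\ker\lambda_i$ by Lemma~\ref{lem:commute}. By (a) there is a homomorphism $f_i$ to $\langle\alpha,\beta\rangle$ that sends $x\in C_a$ to $\alpha^{\lambda_i(x)}$, sends $y\in C_{b_i}$ to $\beta^{\lambda_{b_i,a,P_i}(y)}$, and kills $Q$ and all other $C_b$. The exponent sums $\chi_i$ vanish on every generator outside $C_a$, so they satisfy the same linear relation as the $\lambda_i$. Now (c) follows from Proposition~\ref{prop:indep}.
\end{proof}

\begin{corollary}\label{cor:pure}
 If $\PSO(A_\Gamma)$ or $\PSA(A_\Gamma)$ is commensurable to a RAAG, then it is a RAAG. For $\PSO(A_\Gamma)$ this happens if and only if every support graph is a forest, and for $\PSA(A_\Gamma)$ if and only if no support graph has an edge.
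\end{corollary}

\begin{proof}
 For $\PSO(A_\Gamma)$ take $U=V$. For $\PSA(A_\Gamma)$ add an isolated vertex to get a graph $\Gamma^+$. Extending automorphisms by fixing the new vertex gives $\PSA(A_\Gamma)\cong\PSO_V(\Gamma^+)$. The graph $\Delta_a^V$ for $\Gamma^+$ is the cone on $\Delta_a$, which is a forest exactly when $\Delta_a$ has no edges.
\end{proof}

For example, the loop braid group on $n\ge3$ loops is not commensurable to a RAAG, since it contains $\PSA(F_n)$ with finite index. The corresponding result for braid groups is in \cite{CLM}.

\section{Restrictions on domination}\label{sec:dom}

Whenever $H\le G$ denotes a finite index RAAG, we fix $N\geq1$ such that $g^N\in H$ for all $g\in G$.

\subsection{Tame graphs}

Two vertices are \emph{twins} if each dominates the other.

\begin{definition}[Tame]
 We call $\Gamma$ \emph{tame} if it satisfies condition (2) of Theorem~\ref{thrm:out} and the following.
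 \begin{enumerate}
  \item[(T1)] If $v\le w$ are adjacent, then $v$ dominates no vertex other than $w$.
  \item[(T2)] Non-adjacent twins are adjacent to all other vertices.
 \end{enumerate}
\end{definition}

The first half of the next proof uses the nilpotent subgroups of \cite{Day}. The second half uses the chain relation in a one-holed torus. Relations of this kind also underlie the obstructions to cocompactly cubulating braid groups \cite{HJP,Hae}.

\begin{proposition}\label{prop:tame}
 If $G$ has a finite index subgroup $H$ that is a RAAG, then $\Gamma$ is tame.
\end{proposition}

\begin{proof}
 Let $v\le w$ be adjacent and let $T$ be the twist $v\mapsto vw$. If $u\le v$ with $u\ne w$, let $g$ and $g'$ be $u\mapsto uv$ and $u\mapsto uw$. If instead two components $K,K'$ of $\Gamma\setminus\st v$ are not contained in $\lk w$, let $g$ and $g'$ conjugate $K$ by $v$ and by $w$. In both cases $TgT^{-1}=gg'$, and $g'$ has infinite order in $G$ and commutes with $g$ and $T$. So $\langle T^N,g^N\rangle$ is nilpotent and non-abelian, contrary to Citation~\ref{cit:raag}. This proves (T1) and (2).

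 Now suppose $v,w$ are non-adjacent twins and $k$ is a third vertex adjacent to neither. Every automorphism of $\langle v,w\rangle$ extends to $A$ by the identity. Let $s_1$ be $v\mapsto vw$, let $s_2$ be $w\mapsto wv^{-1}$, and let $q_1,q_2$ be conjugation of $\langle v,w\rangle$ by $w$ and by $v$. Then $q_i$ commutes with $s_i$, and $s_1s_2$ conjugates $q_1$ to $q_2^{-1}$. Both $s_i$ fix $[v,w]=vwv^{-1}w^{-1}$, and a computation shows that $z=(s_1s_2)^6$ is conjugation of $\langle v,w\rangle$ by $[v,w]$. Hence $z$ is central in $B=\langle s_1,s_2\rangle$.

 Let $p$ be a pure factor of $z^N$, so $B\cap H$ centralizes $p$. Transfer $c_p$ from $B\cap H$ to a character $\theta$ of $B$. For $g\in B$, the value $\theta(g^N)$ is a sum of terms $c_p(bg^Nb^{-1})$ with $b\in B$. Thus $\theta(z)\ne0$, so $\theta(s_i)\ne0$ for some $i$, and $p$ is a pure factor of some $bs_i^Nb^{-1}$. Therefore $p$ commutes with $bq_i^Nb^{-1}$, as well as with $s_1^N$ and $s_2^N$. All of these are unipotent under $\rho$, so $\rho(p)$ centralizes $\rho(B)$ and $\rho(q_i)$, and hence $\rho(q_1)$.

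 As this holds for every $p$, we get $\rho([z^N,q_1])=1$. But the logarithm of this commutator has a component of weight $v+2w$ that acts on $v$ and $w$ as a non-zero multiple of $\operatorname{ad}[[v,w],w]$ and kills $k$. This derivation is not inner, since $\operatorname{ad}[[v,w],w]$ kills neither $v$ nor $k$. The contradiction proves (T2).
\end{proof}

Let $O_0$ be generated by the twists between non-twins and the $W_a$ for which $a$ has no twin.

\begin{lemma}\label{lem:product}
 Let $\Gamma$ be tame. Then a twin is comparable to no vertex except its partner, twists between non-twins are central in $O$, and $O=O_0\times\prod\SL_2(\Z)$ with one factor for each pair of twins.
\end{lemma}

\begin{proof}
 Let $v,w$ be twins and $u$ a third vertex. If $v\le u$ then $u$ is adjacent to $v$, by (T2) if the twins are not adjacent and because $v\in\lk w\subseteq\st u$ if they are. This violates (T1). If $u\le v$, then either the twins are adjacent, violating (T1), or (T2) gives $w\in\lk u\subseteq\st v$, which is false.

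 Let $T\colon u\mapsto uw$ be a twist and $a\ne u$. If $a\in\st u$ then $W_a$ fixes $u$ and $w$. If $a\in\st w\setminus\st u$ then $W_a$ fixes $w$, which commutes with $a$. If $a\notin\st w$ then $W_a$ conjugates $u$ and $w$ by the same element. In each case $T$ centralizes $W_a$. By (T1) and (2), $W_u$ is generated by partial conjugations of components inside $\lk w$, and these commute with $T$ too. By (T1), another twist $u'\mapsto u'w'$ is either $w\mapsto wu$ or has $w\ne u'$ and $w'\ne u$. In the latter case it commutes with $T$, because $u=u'$ forces $w$ and $w'$ to commute.

 Adjacent twins have trivial groups $W_a$ by (T1) and (2), and their two twists generate $\SL_2(\Z)$. Non-adjacent twins span a direct factor $F_2$ of $A$, and their groups $W_a$ generate $\SL_2(\Z)\le\Out(F_2)$. These subgroups commute with all other generators. They act faithfully on the span of the twins in $H_1(A)$, where $O_0$ acts trivially, so the product is direct.
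\end{proof}

For the rest of the section assume $\Gamma$ is tame. The group $O_0$ acts unipotently on $H_1(A)$. So if $c=o\sigma$ with $o\in O$ and $\sigma\in S$, then $\sigma=\sigma(c)$ is determined by $c$ up to permuting letters within twin pairs. Its action on the other letters is a homomorphism in $c$. If $a$ has no twin and $\sigma(a)=a^{\pm1}$, we write $\epsilon_a(c)=\pm1$.

Let $\Omega\subseteq\Z^V$ be the semigroup generated by the vertices and the differences $b-u$ for non-twins $u\le b$. By the Baker--Campbell--Hausdorff formula, all weights of $\log g$ lie in $\Omega$ for $g\in O_0$. Give a vertex \emph{degree} one plus the number of vertices it dominates, and extend linearly. This degree is positive on $\Omega$ and invariant under $S$. For $g\in O_0$ let $\ini(g)$ be the part of $\log g$ of lowest degree. It does not change when $g$ is conjugated by an element of $O$, and this gives the following.

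\begin{lemma}\label{lem:initial}
 If $c\in G$ commutes with a non-zero power of $g\in O_0$, then $\sigma(c)$ fixes $\ini(g)$. In particular:
 \begin{enumerate}
  \item[(a)] If $g$ is an $O$-conjugate of a transvection $u\mapsto ub$ or $u\mapsto bu$, then $\sigma(c)$ fixes both $u$ and $b$ or inverts both.
  \item[(b)] If $1\ne g\in C_a$, then $\sigma(c)$ fixes $a$ up to sign and commutes with $g$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The element $c=o\sigma$ fixes $\log g$, the element $\sigma$ preserves degrees, and $o$ does not change the part of lowest degree. For (a) and (b), note that $\ini(g)$ is $\partial_{u,b}$ and $D_g$ respectively.
\end{proof}

\subsection{Unstable pairs}

Let $(v,w)$ be an unstable pair. By (T2) and Lemma~\ref{lem:product}, neither vertex has a twin. Since $\lk v\subseteq\lk w$, the set $\{v\}$ is a component of $\Gamma\setminus\st w$, and so is every component of $\Gamma\setminus\st v$ that does not contain $w$. We choose such a component $K$, a piece $P$ coming from it, a weight $\omega$ and a sign $\epsilon$.

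\smallskip\noindent\emph{Case I: $v$ dominates some vertex.} Let $u$ be a maximal such vertex. It is not adjacent to $v$ by $u\le w$. Take $K=P=\{u\}$, $\omega=v-u$ and $\epsilon=\epsilon_u\epsilon_v$.

\smallskip\noindent\emph{Case II: $v$ dominates no vertex.} Take any $K$. It has at least two vertices. Set $P=K\cup K^{-1}$, $\omega=v$ and $\epsilon=\epsilon_v$.

\smallskip
Let $\pi\in W_v$ be the indicator function of $P$, let $t$ be $v\mapsto vw$, and put $\tau_i=\pi^it\pi^{-i}$. Then $\tau_1$ sends $v$ to $vw$ and multiplies the letters of $P$ on the left by $w^{-1}$. So $\tau_1\in W_w$, and $\tau_i$ commutes with $\tau_{i+1}$ for all $i$. Let $G_K\supseteq O$ be the group of $c\in G$ such that $\sigma(c)$ preserves $v$, $w$ and $K$, ignoring signs. Note that $\epsilon$ is defined on $G_K$.

\begin{lemma}[Kill the centralizers but not $\pi$]\label{lem:chi}
 There is a homomorphism $\chi$ from $G_K$ to the isometry group of $\R$ such that $\chi(\pi)$ is a non-trivial translation, and $\chi(c)=1$ whenever $\epsilon(c)=1$ and $c$ commutes with a non-zero power of some $\tau_i$.
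\end{lemma}

\begin{proof}
 The weight $\omega$ is not a sum of two elements of $\Omega$. In Case~I this is because no vertex lies between $u$ and $v$, and in Case~II because $v$ dominates nothing. So the weight $\omega$ component $(\log o)_\omega$ is additive in $o\in O_0$. In Case~I write it as $\delta(o)\partial_{u,v}$. In Case~II we see on generators that it is $D_y$ for some $y\in C_v$, and we put $\delta(o)=y(K)-y(w)$. Extend $\delta$ to a character of $O$ that is zero on the factors $\SL_2(\Z)$. Then $\delta(\pi)=1$, and $\delta(\sigma o\sigma^{-1})=\epsilon(\sigma)\delta(o)$ for $\sigma\in S\cap G_K$. Both $\delta$ and $\epsilon$ are trivial on the finite group $O\cap S$, so letting $\chi(o\sigma)$ be $s\mapsto\epsilon(\sigma)s+\delta(o)$ defines a homomorphism.

 If $\epsilon(c)=1$ then $\chi(c)$ is a translation, so for the last claim we may pass to a power of $c$ lying in $O$. We may also drop its $\SL_2(\Z)$ coordinates and conjugate by $\pi^{-i}$. Thus $c\in O_0$ and $[\log c,\log t]=0$. The weights of $\log t$ are $w+(j-1)v$ with $j\ge0$, and $\omega-jv\notin\Omega$ for $j\ge1$. So the component of weight $\omega+w-v$ reads
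 $$[\partial_{v,w},(\log c)_\omega]=0\text{.}$$
 In Case~I the left side is $\delta(c)\partial_{u,w}$. In Case~II, normalizing $y(w)=0$, it is the derivation $k\mapsto y(k)[w,k]$. This is $D_{y'}$ for an element $y'\in C_w$ with $y'(v)=0$ and $y'(K)=\delta(c)$. Either way $\delta(c)=0$.
\end{proof}

\begin{corollary}\label{cor:reflect}
 Let $H\le G$ be a finite index RAAG and put $t_i=\tau_i^N$. Suppose $Y\subseteq H$ commutes with $\pi^N$ and every $t_i$, and $C_H(Y)\le G_K$. Then some $c\in C_H(Y)$ commutes with some $t_i$ and has $\epsilon(c)=-1$. It satisfies $\epsilon_v(c)=\epsilon_w(c)$.
\end{corollary}

\begin{proof}
 The group $C_H(Y)$ is a RAAG by Citation~\ref{cit:raag}. Let $\Theta$ be the line with vertex set $\Z$, let $\Theta_0=\{0\}$, and let $h=\pi^N$. If there is no such $c$, then Lemma~\ref{lem:chi} gives $\Theta_g^*=\Theta$ for all $g\in C_H(Y)\setminus\ker\chi$. Proposition~\ref{prop:living} then gives $\chi(h)=1$, which is false. The last claim is Lemma~\ref{lem:initial}(a).
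\end{proof}

\begin{proposition}\label{prop:tight}
 If $G$ is virtually a RAAG then condition (1) holds, and $\Gamma\setminus\st w$ has exactly two components for every unstable pair $(v,w)$.
\end{proposition}

\begin{proof}
 Let $H$ be a finite index RAAG. Every $x\in W_w$ that vanishes on $P$, $v$ and $v^{-1}$ commutes with $t$ and $\pi$, since all three fix $w$ and the sets of letters they multiply are suitably disjoint: $x$ also fixes $v$, and its support misses $P\cup\{v^{\pm1}\}$. Let $Y$ be the set of $N$th powers of these $x$, and let $c\in C_H(Y)$ and $\sigma=\sigma(c)$.

 Suppose we are in Case~I. Then $Y$ contains a power of a transvection of $u'$ by $w$ for every one-vertex component $\{u'\}\ne\{v\}$ of $\Gamma\setminus\st w$, including $u'=u$. By Lemma~\ref{lem:initial}(a), $\sigma$ fixes $w$ and all these $u'$ up to sign, and $\epsilon_u(c)=\epsilon_w(c)$. Hence it fixes $v$ up to sign too, and $c\in G_K$. Now Corollary~\ref{cor:reflect} provides $c$ with $\epsilon_v(c)=\epsilon_w(c)$ and $\epsilon_u(c)\epsilon_v(c)=-1$, which is impossible. So Case~I never occurs.

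 If $u\le v\le w$ are distinct, then $v$ and $w$ are not adjacent by (T1), so $u$ is not adjacent to $v$. Then $\{u\}$ is a component of $\Gamma\setminus\st v$, and $(v,w)$ is an unstable pair in Case~I. This proves (1).

 Finally suppose that we are in Case~II and $\Gamma\setminus\st w$ has a component $X$ other than $\{v\}$ and $K$. By Lemma~\ref{lem:initial}(b), $\sigma$ fixes $w$ up to sign, and the function $\epsilon_w(c)1_{\sigma X}-1_X$ on components is constant. As there are at least three components, this forces $\epsilon_w(c)=1$ and $\sigma X=X$. This holds for every such $X$, and $\{v\}$ and $K$ have different sizes, so $c\in G_K$. But now Corollary~\ref{cor:reflect} provides $c$ with $\epsilon_w(c)=\epsilon_v(c)=-1$, a contradiction.
\end{proof}

Suppose now that the conclusions of Proposition~\ref{prop:tight} hold, and let $(v,w)$ be an unstable pair. Then $\Gamma\setminus\st w=\{v\}\sqcup K$ and $\Gamma\setminus\st v=K_0\sqcup K$, where $w\in K_0\subseteq\st w$. The component $K_0$ is not just $\{w\}$, since $w\not\le v$, and $w$ dominates every other vertex of it. By (1), $w$ is the only vertex of $K_0$ that dominates $v$. By symmetry at most one vertex $w'\in K$ dominates $v$. Call $\{v,w\}$, together with $w'$ if it exists, the \emph{block} of $v$. Distinct blocks are disjoint, since $w$ determines $v$. Let $E$ be generated by the $W_a$ with $a$ in the block, and let $R$ be generated by the twists and all other $W_b$.

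\begin{lemma}\label{lem:block}
 If $a$ is in the block, and $b$ is outside it and not adjacent to $a$, then $a$ and $b$ are incomparable and share no component. In particular $E$ and $R$ commute.
\end{lemma}

\begin{proof}
 Let $a=v$. Then $v\not\le b$ by the definition of the block, and $b\not\le v$ by (1). Every vertex of $\lk v$ has a neighbor in $K_0$, so if $K_0$ were shared with $b$ we would have $v\le b$. If $K$ were shared with $b$, then $b\in K_0$, so $b\le w$ are adjacent. But $K$ and the component containing $v$ would be two components of $\Gamma\setminus\st b$ not contained in $\lk w$, contrary to (2).

 Let $a=w$, the case of $w'$ being symmetric. Then $b\in K$. We have $b\not\le w$ since $K\ne\{b\}$, and $w\not\le b$ by (1). The only component that could be shared is $\{v\}$, and that would give $v\le b$. The last claim follows from Lemmas~\ref{lem:commute} and~\ref{lem:product}.
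\end{proof}

If $H$ is a finite index RAAG, put $Y_R=\{r^N\mid r\in R\}$. This set contains a power of a twist by $w$, so Lemma~\ref{lem:initial}(a) shows that elements of $C_H(Y_R)$ fix $w$ up to sign, and likewise $w'$. It follows that $C_H(Y_R)\le G_K$.

\begin{proposition}\label{prop:ladder}
 If $G$ is virtually a RAAG, then the vertex $w'$ does not exist.
\end{proposition}

\begin{proof}
 Suppose it does. In $G$, the elements $\tau_0$ and $\tau_1$ are $v\mapsto vw$ and $v\mapsto wv$. Let $\tau_0'$ be $v\mapsto w'v$, and put $\tau_i'=\pi^i\tau_0'\pi^{-i}$. Since $\pi^{-1}$ is also the partial conjugation of $K_0$ by $v$, symmetry shows that $\tau_1'$ is $v\mapsto vw'$. Let $t_i,t_i'$ be the $N$th powers. Besides $t_i,t_{i+1}$ and $t_i',t_{i+1}'$, the pairs $t_i,t_i'$ commute, so we can index these elements by the vertices of an infinite ladder $\Theta$. Call $\{t_i,t_i'\}$ a \emph{rung} and $\{t_i,t_{i\pm1}'\}$ a \emph{diagonal}.

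 We will show that $\chi(g)=1$ whenever $g\in C_H(Y_R)$ commutes with a rung or a diagonal. Deleting from $\Theta$ a set that contains no rung and no diagonal leaves a connected, dominating subgraph that meets every rung. So Proposition~\ref{prop:living}, applied in $C_H(Y_R)$ with $\Theta_0$ a rung, will give the contradiction $\chi(\pi^N)=1$.

 \emph{Diagonals.} The initial parts of the two elements of a diagonal are multiples of $\partial_{v,w}$ and $\partial_{v,w'}$. The initial part of their commutator is a non-zero multiple of $v\mapsto[w,w']$. If $g$ commutes with the diagonal, Lemma~\ref{lem:initial} gives $\epsilon_v=\epsilon_w=\epsilon_{w'}$ and $\epsilon_v=\epsilon_w\epsilon_{w'}$ at $g$. So $\epsilon_v(g)=1$, and $\chi(g)=1$ by Lemma~\ref{lem:chi}.

 \emph{Rungs.} Let $F=\langle v,w,w'\rangle$, a free retract of $A$ commuting with $\lk v$. Let $D\le E$ consist of the elements $v\mapsto fvf'$ with $f,f'\in\langle w,w'\rangle$. We claim that if $\phi\in E$ commutes with $t_0$ and $t_0'$ then $\phi^2\in D$.

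 Like every element of $E$, $\phi$ has a representative that preserves $F$, fixes $\lk v$ and $K_0$, and conjugates $K$ by some $k\in F$. Since $w$ centralizes $K_0$ and $w'$ centralizes $K$, we can take $k$ shortest in $\langle w\rangle k\langle w'\rangle$. Then $\phi(ww')=wkw'k^{-1}$ is cyclically reduced. Its conjugacy class, like that of $ww'$, is fixed by $v\mapsto w'^mvw^n$ for all $m,n\in N\Z$. These substitutions cancel no letters $v^{\pm1}$, so the subwords between consecutive such letters must stay bounded as $m$ and $n$ vary. This only happens for $vw^jv^{-1}$ and $v^{-1}w'^jv$. Hence $kw'k^{-1}\in\langle w,b\rangle$, where $b=w'$ or $b=v^{-1}w'v$.

 Now $\phi(\langle w,w'\rangle)$ is a rank two free factor of $F$ contained in $\langle w,b\rangle$, so the two are equal. Since $\phi(w)=w$, it follows that $\phi(w')$ is conjugate to $b$ by a power of $w$, and so equals $b$ by the choice of $k$. Thus $\phi$ or $\pi\phi$ fixes $w$, $w'$, $K_0$ and $K$. An automorphism of $F$ fixing $w$ and $w'$ sends $v$ to some $fv^{\pm1}f'$, and the exponent is $1$ because $E$ is unipotent on $H_1(A)$. So the centralizer of $\{t_0,t_0'\}$ in $E$ meets at most two cosets of $D$, and the claim follows.

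 Suppose $g\in C_H(Y_R)$ commutes with $t_i$ and $t_i'$. A power of $g$ lies in $O=ER$, so by the claim a further power is a product $g_1g_2g_3$ of pairwise commuting elements of $H$, where $g_3\in R$ and $\pi^{-i}g_1\pi^i$, $\pi^{-i}g_2\pi^i$ multiply $v$ on the left and on the right respectively. Left and right multiplications commute, so each $g_j$ commutes with a diagonal. Let $p$ be a pure factor of $g$ in $H$. It lies in $C_H(Y_R)$. The $g_j$ centralize $p$ and $c_p$ is non-zero on one of them, so $p$ is a pure factor of some $g_j$. Hence $p$ commutes with a diagonal, and $\chi(p)=1$. We conclude that $\chi(g)=1$.
\end{proof}

\begin{proposition}\label{prop:mirror}
 If $G$ is virtually a RAAG, then conditions (1), (2) and (3) hold.
\end{proposition}

\begin{proof}
 It only remains to produce the mirrors. We treat the unstable pairs one at a time, choosing for each an element $c\in C_H(Y_R)$. Given $(v,w)$, let $Y$ consist of $Y_R$ and the elements chosen for earlier pairs. Those elements commute with all $N$th powers from the present group $E$, so Corollary~\ref{cor:reflect} applies. It gives $c\in C_H(Y)$ with $\epsilon_v(c)=\epsilon_w(c)=-1$.

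 On a pair of twins, $c$ commutes with powers of both transvections, so it acts on their span in $H_1(A)$ by $\pm1$. We can therefore choose $\sigma=\sigma(c)$ to fix or invert each pair of twins. Then $\sigma$ centralizes the factors $\SL_2(\Z)$, and it commutes with the remaining twists by Lemma~\ref{lem:initial}(a). Let $b\ne v,w$ have no twin, with $W_b\ne1$. By Lemma~\ref{lem:initial}, $\sigma$ fixes $b$ up to sign, and acts trivially on $C_b$ and on $W_b/C_b$. It has finite order and $W_b$ is torsion-free, so it centralizes $W_b$. Hence $\sigma$ is a mirror. The chosen elements $c$ commute with each other, so the mirrors do too.
\end{proof}

\section{Finite index RAAG subgroups}\label{sec:main}

If $\Gamma$ satisfies (1), (2) and (3) then it is tame, so the structure found in Section~\ref{sec:dom} is available. We first handle a single unstable pair. The group
$$B=\langle t,\pi\mid[t,\pi t\pi^{-1}]\rangle$$
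that appears here was studied by Burns, Karrass and Solitar \cite{BKS}. Its connection with the RAAG on a path with four vertices goes back to Niblo and Wise \cite{NW}.

\begin{lemma}\label{lem:path}
 Let $\Gamma$ satisfy (1)--(3), and let $\sigma$ be a mirror for the unstable pair $(v,w)$. Then $E\cong B$, and $\langle E,\sigma\rangle$ has a finite index subgroup $E^*$ isomorphic to the RAAG on a path with four vertices.
\end{lemma}

\begin{proof}
 The group $W_w$ is generated by $\tau_0$ and $\tau_1$, so $E=\langle t,\pi\rangle$ is a quotient of $B$. Setting $q=\tau_0\tau_1^{-1}$ we have $B=F(q,\pi)\rtimes\langle t\rangle$, where $t$ fixes $q$ and sends $\pi$ to $q\pi$. In $G$, the elements $q$ and $\pi$ conjugate $K$ by $w$ and by $v$. They generate a free group, as one sees in $\langle v,w,k\rangle$ for $k\in K$. This free group acts trivially on $H_1(A)$, while $t$ acts with infinite order. So $E\cong B$.

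 We can also write $B=L\rtimes\langle\pi\rangle$, where $L$ is generated by the $\tau_i$ subject only to $[\tau_i,\tau_{i+1}]=1$. The mirror inverts $\pi$ and sends $\tau_i$ to $\tau_{1-i}$. Since $B$ is torsion-free, $\langle E,\sigma\rangle/\langle\sigma^2\rangle\cong B\rtimes\Z/2$. Here $r_0=\pi^{-1}\sigma$ and $r_1=\pi\sigma$ act on the indices as the reflections in $0$ and $1$. So the index two subgroup $L\rtimes\langle r_0,r_1\rangle$ is the amalgam
 $$\big(\langle\tau_0\rangle\times(\langle r_0\rangle*\langle\tau_1\rangle)\big)*_{\langle\tau_0,\tau_1\rangle}\big(\langle\tau_1\rangle\times(\langle r_1\rangle*\langle\tau_0\rangle)\big)\text{.}$$
 Map this to $(\Z/2)^2$, sending $r_0,\tau_1$ to $(1,0)$ and $r_1,\tau_0$ to $(0,1)$. The edge group surjects, so the kernel is the amalgam of the kernels, namely
 $$\big(\langle\tau_0^2\rangle\times F(\tau_1r_0,\tau_1^2)\big)*_{\langle\tau_0^2,\tau_1^2\rangle}\big(\langle\tau_1^2\rangle\times F(\tau_0r_1,\tau_0^2)\big)\text{.}$$
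 This is the RAAG on the path $\tau_1r_0,\ \tau_0^2,\ \tau_1^2,\ \tau_0r_1$. Its three defining relations already hold in $\langle E,\sigma\rangle$, so it lifts to the required subgroup.
\end{proof}

Let $U$ be the set of vertices $a$ with $W_a\ne1$ that have no twin and belong to no unstable pair. Let $M$ be generated by the $W_a$ with $a\in U$. Let $V'$ be the set of vertices that form a one-vertex component of $\Gamma\setminus\st a$ for some $a\in U$. Form $\Gamma'$ by adding a copy $u'$ of each $u\in V'$, where two vertices of $\Gamma'$ are adjacent exactly when their images in $\Gamma$ are.

\begin{lemma}\label{lem:double}
 If $\Gamma$ satisfies (1)--(3) then $M\cong\PSO_U(\Gamma')$. The graphs $\Delta_a^U$ of $\Gamma'$ are all forests if and only if $\Gamma$ satisfies (4).
\end{lemma}

\begin{proof}
 No $a\in U$ is dominated by a non-adjacent vertex. Otherwise $\Gamma\setminus\st a$ would be connected, since $a$ is in no unstable pair, and would not be a single vertex, since $a$ has no twin. This would give $W_a=1$. In particular $U\cap V'=\emptyset$.

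 For $a\in U$ the components of $\Gamma'\setminus\st a$ correspond to the pieces of $a$ in $\Gamma$, with $u'$ playing the role of $u^{-1}$. This identifies the group $C_a$ of $\Gamma'$ with $W_a$, and shared components with common pieces. By Proposition~\ref{prop:pso}(a) and Lemma~\ref{lem:commute} we get a surjection $\PSO_U(\Gamma')\to M$.

 A word in the generators defines automorphisms $\phi$ of $A$ and $\phi'$ of $A_{\Gamma'}$, which agree on $\langle U\rangle$ and preserve it. By induction on the length of the word there are $g_\ell\in\langle U\rangle$, with $g_u=g_{u^{-1}}$ for $u\notin V'$, such that
 $$\phi(u)=g_u\,u\,g_{u^{-1}}^{-1}\text{,}\qquad\phi'(u)=g_u\,u\,g_u^{-1}\text{,}\qquad\phi'(u')=g_{u^{-1}}\,u'\,g_{u^{-1}}^{-1}\text{.}$$
 Suppose $\phi$ is conjugation by $g\in A$, and let $u\in V'$. Killing $u$ shows that $g_u=g_{u^{-1}}$, so $g^{-1}g_u\in\langle\st u\rangle$. Choose $a\in U$ not adjacent to $u$. Since $g^{-1}g_a\in\langle\st a\rangle$, the exponent sum of $u$ in $g$ is zero. Hence $g^{-1}g_u\in\langle\lk u\rangle$, and this element commutes with $u'$ as well. So $\phi'$ is conjugation by $g$, and the surjection is injective.

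 For $a\notin U$ the graph $\Delta_a$ has at most two vertices, so (4) is automatic. For $a\in U$, any vertex sharing a component with $a$ has a separating star, so it has no twin, and it lies in $U$ by Lemma~\ref{lem:block}. Thus $\Delta_a^U$ is obtained from $\Delta_a$ by duplicating the one-vertex components. No two of these are adjacent in $\Delta_a$, because $U\cap V'=\emptyset$. The result is a forest exactly when $\Delta_a$ is a forest and the duplicated vertices have degree at most one.
\end{proof}

\begin{theorem}\label{thrm:out}
 The group $\Out(A_\Gamma)$ is virtually a RAAG if and only if $\Gamma$ satisfies conditions (1)--(4) of the introduction.
\end{theorem}

\begin{proof}
 By Proposition~\ref{prop:mirror} we may assume that (1)--(3) hold. Let $Z$ be generated by the twists between non-twins. By (1), $O_0$ acts on $H_1(A)$ through a free abelian group with one basis element for each pair of non-twins $u\le b$. The generators of $Z$ map to the basis elements of the adjacent pairs, and $M$ maps into the span of the others. So $Z$ is free abelian and $Z\cap M=1$.

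 For each unstable pair take the group $E^*$ of Lemma~\ref{lem:path}, using commuting mirrors. In each factor $\SL_2(\Z)$ take a non-abelian free subgroup of finite index. By Lemmas~\ref{lem:product} and~\ref{lem:block} and the definition of a mirror, these groups commute with each other and with $Z\times M$. They have trivial center, so together with $Z\times M$ they generate a direct product. This product contains a finite index subgroup of each of the commuting groups $Z$, $M$, $E$ and $\SL_2(\Z)$ that generate $O$. Hence $G$ has a finite index subgroup $M\times Q$ with $Q$ a RAAG.

 If (4) holds then $M$ is a RAAG by Lemma~\ref{lem:double} and Proposition~\ref{prop:pso}(b), and so is $M\times Q$. If (4) fails then $G$ is not even commensurable to a RAAG, by Proposition~\ref{prop:pso}(c).
\end{proof}

We close with two examples showing what condition (3) does. Both start from a cycle with vertices $1,\dots,7$ in order, together with two non-adjacent vertices $v$ and $w$, each joined to $1,\dots,5$.

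First add one vertex $u$, joined to $w$, $1$ and $4$. The only dominations are $v\le w$ and $u\le w$, and only $v$ and $w$ have separating stars. The pair $(v,w)$ is unstable with $K=\{6,7\}$, and inverting $u$, $v$ and $w$ is a mirror. So $O\cong\Z\times B$, and $G$ has a finite index subgroup that is the product of $\Z$ and the RAAG on a path with four vertices. No finite index subgroup of $O$ is a RAAG, by Corollary~\ref{cor:reflect} with $Y=\emptyset$, since $\epsilon$ is trivial on $O$.

Instead of $u$, now add a path $w,u_1,u_2,u_3,1$ with three new vertices. The only domination is $v\le w$. The graph $\Gamma\setminus\st w$ has the third component $\{u_2,u_3\}$, so (3) fails and $G$ is not virtually a RAAG. On the other hand $\langle t,\pi\rangle\cong B$ as before, and $O$ is generated by this group and three central partial conjugations, with multipliers $w$, $1$ and $2$. Since $B$ has trivial center, $O$ is the product of $B$ and a finitely generated abelian group. By Lemma~\ref{lem:path} the group $B$ is commensurable to a RAAG, and hence so is $G$.

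\end{document}
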